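\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{plain}
\newtheorem*{introadapt}{Theorem \ref{thm:adapt}}
\newtheorem*{introaction}{Theorem \ref{thm:action}}
\newtheorem*{introproduct}{Corollary \ref{cor:product}}

\newcommand{\bc}{\mathcal B}
\newcommand{\btc}{\mathcal{BT}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\kk}{\mathbf k}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\partial}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Blob homology of topological manifolds}
\author{Claude}
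\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morrison and Walker showed that singular chains on the homeomorphism group of a piecewise linear or smooth manifold act on its blob complex. They asked whether their methods extend to topological manifolds, and identified a missing lemma about families of homeomorphisms. We prove that lemma in all dimensions and for any number of parameters. We then construct the blob complex and the action for every topological manifold, and show that the action is determined, up to a contractible choice, by that of the discrete homeomorphism group. We also prove product, gluing and mapping space formulas. Non-smoothable 4-manifolds are included throughout.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be an $n$-manifold equipped with fields and local relations. For $X$ piecewise linear or smooth, Morrison and Walker \cite{MW} define a derived version $\bc_*(X)$ of the skein module, the blob complex. They prove that the action of homeomorphisms on it extends to an action of the singular chains $C_*(\Homeo(X))$ \cite[Theorems 5.2.1 and 5.2.2]{MW}. This theorem makes the blob complexes of balls into an $A_\infty$ $n$-category, and it is the main input to their higher dimensional Deligne conjecture. We prove it for topological manifolds and continuous homeomorphisms. There are three groups of results.
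\begin{itemize}
\item A $k$-parameter family of homeomorphisms can be deformed and subdivided so that each piece is supported on $k$ small sets. This was left open in \cite[Appendix B]{MW}. (See Theorem \ref{thm:adapt}.)
\item The action of $C_*(\Homeo(X))$ exists for every topological manifold, and it is the only coherent extension of the action of individual homeomorphisms. (See Theorem \ref{thm:action}.)
\item The blob complex of a topological manifold can be computed from local data, with no handle decomposition. (See \S\ref{sec:descent}.)
\end{itemize}

{\bf Conventions.} Manifolds are topological, second countable and of positive dimension. They have no boundary unless we say so. Each carries a metric in which closed bounded sets are compact, and $S^t$ is the open $t$-neighborhood of a subset $S$. We write $V\Subset O$ if $V$ has compact closure in $O$. Complexes are over a field $\kk$. A family of maps $f(p)$ defined on $X$ is \emph{supported on} $S$ if $f(p)(x)$ is independent of $p$ for all $x\notin S$.

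\subsection{Structure of the paper}

In \S\ref{sec:fields} we set out what we need from fields and local relations. In \S\ref{sec:blob} we define the blob complex and show that isotopies act trivially on its homology. The action is constructed in \S\ref{sec:action}. The local-to-global formulas and the comparison with \cite{MW} are in \S\ref{sec:descent}. Appendix \ref{app:carriers} contains two elementary lemmas, and Appendix \ref{app:adapt} proves the theorem on families. Both appendices are independent of the rest of the paper.

\subsection{Motivation and earlier work}

The question of extending the theory to topological manifolds is raised in \cite[\S6.1]{MW}, where two obstacles are named. One is the lemma on families, whose proof there rests on derivative or Lipschitz estimates. The other is transversality. In addition, non-smoothable 4-manifolds admit none of the ball decompositions used in \cite[\S6.3]{MW}. We solve the first problem directly. We avoid the other two by taking blobs to be open balls, so that the manifold never has to be cut. For closed PL manifolds the resulting formula recovers the original complex (Proposition \ref{prop:compare}).

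The one-parameter case of the lemma on families is due to Edwards and Kirby \cite[Corollary 1.3]{EK}. Kowalik and Rybicki \cite{KR} showed that homeomorphisms near the identity can be factored continuously into pieces of small support. Many-parameter statements were known for smooth, PL and Lipschitz families \cite{MW,Mn} and for sections of fibrations \cite{N2}. The idea goes back to Thurston's fragmentation, of which \cite{N2} gives an account. We use Thurston's subdivision of the simplex. The new ingredient is an operation on nearby homeomorphisms which replaces averaging by a partition of unity (Lemma \ref{lem:average}).

We obtain the action from the Mather--Thurston theorem \cite{Ma,Th,McD}, using a standard property of acyclic maps \cite{HH}. That theorem is not new. We include a short deduction of it from Theorem \ref{thm:adapt}, in the form we need. Nariman \cite{N1} gave a different proof without foliations in dimensions at most three.

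For coefficients in an $n$-disk algebra, factorization homology is already defined on topological manifolds and carries an action of homeomorphisms \cite{AF}. Such coefficients correspond to $n$-categories with trivial morphisms below dimension $n$, and we make no such restriction. Later work on the blob complex includes the operadic description of Batanin and Markl \cite{BM} and Bai's axioms for derived skein modules \cite{Bai}. The latter do not provide the action.

\subsection{Main results}

\begin{introadapt}[Families, abbreviated form]
Let $X$ be a compact topological manifold, possibly with boundary, and let $\cU$ be an open cover. Every map from a finite simplicial complex $P$ to $\Homeo(X)$ is homotopic to one which, on each $k$-cell of some subdivision of $P$, is supported on $k$ members of $\cU$. The homotopy enlarges the support of the restriction to each subcomplex by an arbitrarily small amount. It is constant on $\bd X$ if the family is.
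\end{introadapt}

Let $\Gamma(X)$ be the discrete group of compactly supported homeomorphisms of $X$. Let $G(X)$ be the simplicial group of maps $\Delta^q\to\Homeo(X)$ whose values are the identity outside a common compact set. For closed $X$ we have $C_*(G(X))=C_*(\Homeo(X))$.

\begin{introaction}[The action, abbreviated form]
For every topological manifold $X$ with a system of fields, the map
\[
\bc_*(X)\longrightarrow C_*(G(X))\otimes_{\kk[\Gamma(X)]}\bc_*(X)
\]
is a homotopy equivalence. Hence $C_*(G(X))$ acts on $\bc_*(X)$, associatively and compatibly with gluing. The space of coherent actions extending the action of $\Gamma(X)$ is contractible.
\end{introaction}

The uniqueness statement does not assume that the competing actions respect gluing. Its proof is specific to the topological category (Remark \ref{rem:smooth}).

\subsection{Applications}

A \emph{ball} in $X$ is an open subset homeomorphic to $\R^n$. A \emph{multiball} is a finite, possibly empty, disjoint union of balls.

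\begin{introproduct}[Product formula]
For any continuous map $\pi:X\to Y$ of topological manifolds,
$\bc_*(X)\simeq\hocolim_D\bc_*(\pi^{-1}D)$, where $D$ runs over the multiballs of $Y$.
\end{introproduct}

The same argument gives a gluing formula (Corollary \ref{cor:gluing}) and recovers chains on mapping spaces (Theorem \ref{thm:maps}). Both of these are topological versions of theorems in \cite[\S7]{MW}.

We do not extend all of \cite{MW}. We do not develop disk-like $n$-categories for topological balls, and we do not prove the Deligne conjecture for topological surgery cylinders. We supply the two results from which it is deduced in \cite[\S8]{MW}, namely the action and the gluing formula, but we have not carried out the coherence argument in our setting.

\section{Fields on topological manifolds}\label{sec:fields}

\subsection{Fields and local relations}

For $O\subset X$ open, extension by the identity gives $\Gamma(O)\subset\Gamma(X)$ and $G(O)\subset G(X)$. Let $\Gamma_0(X)$ be the subgroup of homeomorphisms joined to the identity by an edge of $G(X)$. The Alexander trick $g_t(x)=t\,g(x/t)$ shows that $G(\R^n)$ is contractible.

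\begin{defn}\label{def:fields}
A \emph{system of fields on $X$} is a $\kk[\Gamma(X)]$-module $F$, together with a subspace $U_B\subset F$ of \emph{local relations} for each ball $B$, such that:
\begin{enumerate}
\item[(F1)] $gU_B=U_{gB}$ for $g\in\Gamma(X)$.
\item[(F2)] $U_B$ is the sum of the $U_{B'}$ over balls $B'\Subset B$.
\item[(F3)] $gx-x\in U_B$ for $g\in\Gamma(B)$ and $x\in F$.
\item[(F4)] For disjoint balls $B_1,\dots,B_m$, consider the complex which has $F$ in degree $0$ and $\bigoplus_{\#J=j}\bigcap_{i\in J}U_{B_i}$ in degree $j$, with the alternating sum of inclusions as differential. It is exact in positive degrees.
\end{enumerate}
\end{defn}

By (F2), $U_B$ increases with $B$, and each element of $U_B$ lies in a single $U_{B'}$ with $B'\Subset B$. For open $O$ put $U_O=\sum_{B\subset O}U_B$. The skein module is $F/U_X$. A system on $X$ restricts to a system on $O$ with the same $F$, so everything proved for $X$ applies to its open subsets.

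A \emph{gluing map} from $(X,F,U)$ to $(X',F',U')$ is an open embedding $j:X\to X'$ with a linear map $F\to F'$ which is equivariant for $\Gamma(X)\to\Gamma(X')$ and takes $U_B$ into $U'_{jB}$.

\subsection{Examples}

\begin{example}[Sheaves of fields]\label{ex:sheaf}
Take a sheaf of sets on the category of $n$-manifolds and open embeddings, and call its sections fields. A \emph{boundary condition} $c$ on $X$ is a class of fields modulo agreement outside a compact set. Let $F(X;c)$ be the vector space with basis $c$. For open $V\subset X$, divide $c$ into classes $r$ of fields which agree outside a compact subset of $V$. The sheaf property identifies each $r$ with a boundary condition on $V$, so
\[
F(X;c)=\bigoplus_r F(V;r).
\]
Suppose we are given subspaces $U(B;r)\subset F(B;r)$ for all $B\cong\R^n$. Assume that they are preserved by homeomorphisms and contain $gx-x$ for $g\in\Gamma(B)$. Assume also that $U(B;r)$ is the sum of the subspaces coming from balls $B'\Subset B$.

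Put $F=F(X;c)$ and $U_B=\bigoplus_rU(B;r)$. Then (F1)--(F3) hold. The complex in (F4) is a direct sum of tensor products of the injections $U(B_i;r)\to F(B_i;r)$, so (F4) holds. Each inclusion $F(V;r)\subset F(X;c)$ is a gluing map. If $V$ is the complement of a hypersurface, this is gluing along the hypersurface. No transversality is involved.

Both basic examples of \cite[\S2.1]{MW} can be treated in this way. For maps to a space $T$, the relations are differences of maps joined by a compactly supported homotopy. For string diagrams, take the labeled stratifications which are locally homeomorphic to PL string diagrams. The relations are generated by homeomorphic images of the evaluation relations and by the differences $gx-x$.
\end{example}

\begin{example}[Fields in the sense of Morrison and Walker]\label{ex:MW}
Let $\cF$ satisfy the axioms of \cite[\S\S2.1, 2.3]{MW}, read in the topological category. We use the splitting axiom in the form that finitely many fields split simultaneously along arbitrarily small perturbations of a locally flat hypersurface. For closed $X$ put $F=\cF(X)$. Let $U_B$ be spanned by the glued fields $u\bullet r$, where $u$ is a local relation on a bicollared closed ball in $B$.

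Axioms (F1) and (F2) are clear. For (F3), split $x$ along a closed ball in $B$ containing the support of $g$, and use the Alexander trick. A cycle of positive degree in (F4) involves finitely many generators $u\bullet r$. Choose closed balls $D_i\subset B_i$, containing the balls of the relevant $u$ in their interiors, along which all the $r$ split. Gluing is injective, so the cycle lies in a direct sum of tensor products of the injections $U(D_i;a)\to\cF(D_i;a)$ with fields on the complement. Hence it bounds.
\end{example}

For a compact manifold $M$ with boundary we take $X=M\cup\bd M\times[0,\infty)$, and use fields which far out in the collar are the product field on a given boundary condition. Families of homeomorphisms of $M$ fixed on $\bd M$ extend by the identity to simplices of $G(X)$. So the action constructed below includes an action of such families.

\section{The blob complex}\label{sec:blob}

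\subsection{Definitions}

A \emph{configuration} $\sigma$ is a finite set of balls, called blobs, any two of which are nested or disjoint. Its union $|\sigma|$ is a multiball. Put $W_\sigma=\bigcap_{B\in\sigma}U_B$, with $W_\emptyset=F$. Only the innermost blobs matter in this intersection.

\begin{defn}
The \emph{blob complex} has $\bc_k(X)=\bigoplus_{\#\sigma=k}W_\sigma$. We write generators as $(B_1,\dots,B_k;x)$, alternating in the blobs, and set
\[
\bd(B_1,\dots,B_k;x)=\sum_i(-1)^{i+1}(B_1,\dots,\widehat{B_i},\dots,B_k;x).
\]
\end{defn}

This is the definition of \cite[\S3.1]{MW} with open balls in place of closed ones. For $O\subset X$ open, $\bc_*(O)$ is the subcomplex with all blobs in $O$. For an open cover $\cU$, $\bc_*^\cU(X)$ is the subcomplex in which each blob lies in a member of $\cU$.

\subsection{Basic properties}

The group $\Gamma(X)$ acts on $\bc_*(X)$, gluing maps induce chain maps, and $H_0(\bc_*(O))=F/U_O$. In Example \ref{ex:sheaf}, write $\bc_*(V;r)$ for the complex of $F(V;r)$. A ball is connected, so for disjoint open sets $V_i\subset X$ we have
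\begin{equation}\label{eq:tensor}
\bc_*(V_1\sqcup\dots\sqcup V_m)=\bigoplus_r\bc_*(V_1;r)\otimes\dots\otimes\bc_*(V_m;r).
\end{equation}

\begin{lem}[Contractibility]\label{lem:contract}
If $D$ is a multiball, then $H_i(\bc_*(D))=0$ for $i>0$.
\end{lem}

\begin{proof}
Let $B_1,\dots,B_m$ be the components of $D$, and call all other blobs inner. Filter $\bc_*(D)$ by the number of inner blobs. The bottom stage is the complex in (F4). The other graded pieces are sums of complexes indexed by nonempty configurations $\rho$ of inner blobs. The complex indexed by $\rho$ has terms $W_{\rho\cup J}$ for $J\subset\{B_1,\dots,B_m\}$. Choose $B_i$ containing a member of $\rho$. Adding $B_i$ to $J$ does not change $W_{\rho\cup J}$, so this complex is the cone of an isomorphism.
\end{proof}

\subsection{Small blobs and isotopy invariance}

We first move cycles whose blobs are already small.

\begin{lem}\label{lem:move}
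Fix $g\in\Gamma_0(X)$, an open set $O\Subset X$, an open cover $\cU$ and $j\ge0$. There is $\delta>0$ such that, if $w\in\bc_j(O)$ is a cycle whose blobs have diameter less than $\delta$, then $gw-w$ is a boundary in $\bc_*^\cU(X)$.
\end{lem}

\begin{proof}
Choose an isotopy from the identity to $g$ supported on a compact set $A$, and a compact set $Z\supset O\cup A^1$. Let $\delta_0<1$ be given by Lemma \ref{lem:balls} for $Z$, $\cU$ and $m=j+1$. By the one-parameter case of Theorem \ref{thm:adapt}, $g=g_1\cdots g_p$, where each $g_l$ is the identity outside a subset of $Z$ of diameter less than $\delta_0$. Each $g_l$ preserves $Z$ and is uniformly continuous on it. So for small $\delta$ all the cycles $w_l=g_{l+1}\cdots g_pw$ have blobs in $Z$ of diameter less than $\delta_0$. It suffices to show that each $g_lw_l-w_l$ bounds in $\bc_*^\cU(X)$.

Apply Lemma \ref{lem:balls} to the blobs of $w_l$ together with the small set $S$ outside which $g_l$ is the identity. Let $C$ be the sum of the $W_\sigma$ for $\sigma$ a subset of a configuration occurring in $w_l$. Put
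\[
K(\sigma)=\bc_*\bigl(D(\sigma\cup\{S\})\bigr)\subset\bc_*^\cU(X).
\]
The map $g_l$ is compactly supported in one component of $D(\{S\})$. Hence $g_l-1$ sends $W_\sigma$ into $K(\sigma)$, and by (F3) it sends $F$ into $\bd K(\emptyset)$. By Lemmas \ref{lem:contract} and \ref{lem:carrier}, $g_l-1:C\to\bc_*^\cU(X)$ is null-homotopic.
\end{proof}

\begin{lem}[Small blobs]\label{lem:small}
Let $\cV$ be an open cover of an open set $O\subset X$. There is a degree one map $h$ on $\bc_*(O)$ such that $h(W_\sigma)\subset\bc_*(|\sigma|)$ and $1-\bd h-h\bd$ takes values in $\bc_*^\cV(O)$.
\end{lem}

\begin{proof}
Consider the following statement.
\begin{quote}
$(*_k)$ For every multiball $D$ and open cover $\cU$ of $D$, the complex $\bc_*(D)/\bc_*^\cU(D)$ has no homology in degrees at most $k$.
\end{quote}
It implies the lemma in degrees at most $k$. Indeed, apply Lemma \ref{lem:carrier} to the projection $\bc_*(O)\to\bc_*(O)/\bc_*^\cV(O)$, with carriers $\bc_*(|\sigma|)/\bc_*^\cV(|\sigma|)$, and lift the resulting homotopy. Note that $h$ preserves every subcomplex $\bc_*(O')$ and $\bc_*^\cU(O)$. We call the replacement of a cycle $w$ by $w-\bd hw$ \emph{refining} $w$.

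We prove $(*_k)$ by induction. The case $k=0$ is trivial, since the quotient vanishes in degree zero. Assume $(*_{k-1})$. By Lemma \ref{lem:contract} and the long exact sequence, we must show that a $(k-1)$-cycle $w\in\bc_*^\cU(D)$ which bounds in $\bc_*(D)$ also bounds in $\bc_*^\cU(D)$.

Refine $w$ so that its blobs are relatively compact in $D$. Identify each component of $D$ with $\R^n$. Choose a multiball $D_0\Subset D$, consisting of one round ball in each component, which contains all blobs of $w$. If $k=1$, use (F2) to choose $D_0$ so large that $w\in U_{D_0}$. In either case $w$ bounds in $\bc_*(D_0)$.

Let $g\in\Gamma_0(D)$ be a radial map which shrinks each component of $D_0$ into a member of $\cU$. Let $\delta$ be given by Lemma \ref{lem:move} for the manifold $D$, with $O=D_0$. Refine $w$ within $D_0$ so that its blobs have diameter less than $\delta$. Then $w$ is homologous to $gw$ in $\bc_*^\cU(D)$, and $gw$ bounds in $\bc_*(gD_0)\subset\bc_*^\cU(D)$.
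\end{proof}

\begin{prop}\label{prop:isotopy}
The group $\Gamma_0(X)$ acts trivially on the homology of $\bc_*(X)$.
\end{prop}

\begin{proof}
Refine a given cycle so that its blobs lie in some $O\Subset X$. Refine it again within $O$ so that Lemma \ref{lem:move} applies.
\end{proof}

\section{Action of $C_*(\Homeo(X))$}\label{sec:action}

Write $G=G(X)$ and $\Gamma=\Gamma(X)$. The normalized chains $\Lambda=C_*(G)$ form a dg algebra under the shuffle product, with $\Lambda_0=\kk[\Gamma]$.

\subsection{Extending actions of the discrete group}

\begin{thm}[Mather--Thurston]\label{thm:MT}
The simplicial set $Q(X)=\Gamma\backslash G$ has the homology of a point.
\end{thm}

\begin{proof}
Since $G(\R^n)$ is contractible and $\Gamma(\R^n)$ acts freely on it, $Q(\R^n)$ is a classifying space for $\Gamma(\R^n)$. This group is acyclic by Mather's theorem \cite{Ma}. Each simplex of $Q(X)$ has a unique representative whose first vertex is the identity. It follows that for a multiball $D\subset X$ with components $B_i$, the subcomplex $Q(D)=\prod_iQ(B_i)$ is acyclic. Also $Q(X)$ is connected.

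A homology class of positive degree in $Q(X)$ is carried by finitely many simplices and their faces. Let $P$ be the realization of this semi-simplicial set, subdivided to be a simplicial complex. The simplices of $G$ lying over it form a principal $\Gamma$-covering $\widetilde P\to P$, with a tautological equivariant map $f:\widetilde P\to\Homeo(X)$. Lifting singular simplices of $P$ and composing with $f$ defines a chain map $f_\#:C_*(P)\to C_*(Q(X))$. Our class is in the image of $f_\#$ on homology.

There is a compact set $A$ on which the restriction of $f$ to every simplex is supported. Take $\delta<1$ from Lemma \ref{lem:balls}, with $Z=\overline{A^1}$, the trivial cover and $m=\dim P$. Theorem \ref{thm:adapt} gives an equivariant homotopy from $f$ to $f_1$, which changes nothing outside $Z$. So $f_\#$ is chain homotopic to $(f_1)_\#$. On a cell $\tau$ of the subdivision, $(f_1)_\#$ takes values in $C_*(Q(D(J(\tau))))$. These subcomplexes are acyclic and increase with $\tau$. By the acyclic carrier theorem, $(f_1)_\#$ is zero on homology in positive degrees.
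\end{proof}

Let $\mathcal D(-)$ denote the derived $\infty$-category of dg modules. A \emph{coherent action extending} a complex $M$ of $\kk[\Gamma]$-modules is an object of $\mathcal D(\Lambda)$ together with an equivalence between its restriction and $M$ in $\mathcal D(\kk[\Gamma])$.

\begin{prop}\label{prop:extend}
If $\Gamma_0(X)$ acts trivially on $H_*(M)$, then $M\to\Lambda\otimes_{\kk[\Gamma]}M$ is a quasi-isomorphism, and the space of coherent actions extending $M$ is contractible. Otherwise that space is empty.
\end{prop}

\begin{proof}
Each $\Lambda_q$ is a free right $\kk[\Gamma]$-module on the nondegenerate simplices $s$ with $s(v_0)=1$. Hence $\Lambda\otimes_{\kk[\Gamma]}-$ is exact and computes the derived tensor product.

Suppose first that $M$ is a single module on which $\Gamma_0(X)$ acts trivially. The faces $d_is$ with $i>0$ again start at the identity. The face $d_0s$ does so after right multiplication by $s(v_1)^{-1}\in\Gamma_0(X)$. Therefore
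\[
\Lambda\otimes_{\kk[\Gamma]}M\cong C_*(G/\Gamma)\otimes M.
\]
Inversion identifies $G/\Gamma$ with $Q(X)$, so Theorem \ref{thm:MT} gives the quasi-isomorphism. It follows for bounded complexes by induction on truncations. It follows for complexes bounded below because $\Lambda$ is non-negatively graded, and in general by passing to a filtered colimit.

If $N$ is a dg $\Lambda$-module, an edge of $G$ from $1$ to $g$ gives a chain homotopy from $1$ to $g$ on $N$. Thus $\Gamma_0(X)$ acts trivially on $H_*(N)$, which proves the last assertion. Moreover, the counit $\Lambda\otimes_{\kk[\Gamma]}N\to N$ is a left inverse to the quasi-isomorphism just established, so it is a quasi-isomorphism. Hence the restriction functor $\mathcal D(\Lambda)\to\mathcal D(\kk[\Gamma])$ is fully faithful, and its nonempty fibers are contractible.
\end{proof}

\subsection{The action on the blob complex}

Define
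\[
\btc_*(X)=\Lambda\otimes_{\kk[\Gamma]}\bc_*(X),\qquad\iota(b)=1\otimes b.
\]
This complex plays the role of the complex of families of blob diagrams in \cite[\S5.1]{MW}. Given a homeomorphism $f:X\to Y$ underlying an isomorphism of systems of fields, let $G(X\to Y)=G(Y)f$. These are the families which agree with $f$ outside a compact set.

\begin{thm}\label{thm:action}
Let $X$ be any topological manifold with a system of fields.
\begin{enumerate}
\item The map $\iota:\bc_*(X)\to\btc_*(X)$ is $\Gamma$-equivariant and is a chain homotopy equivalence. Its target is a dg module over $C_*(G(X))$. Gluing maps induce module maps, strictly compatible with $\iota$ and with composition.
\item The space of coherent actions of $C_*(G(X))$ extending the action of $\Gamma$ on $\bc_*(X)$ is contractible.
\item There are chain maps
\[
e_{XY}:C_*(G(X\to Y))\otimes\bc_*(X)\to\bc_*(Y)
\]
which on $C_0$ are the action of individual homeomorphisms. They are associative and compatible with gluing, up to homotopy.
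\end{enumerate}
\end{thm}

\begin{proof}
By Propositions \ref{prop:isotopy} and \ref{prop:extend}, $\iota$ is a quasi-isomorphism and (2) holds. Over a field, a quasi-isomorphism is a homotopy equivalence. A gluing map gives a homomorphism $G(X)\to G(X')$ and an equivariant chain map $\bc_*(X)\to\bc_*(X')$. Their tensor product is the required map of modules. This proves (1).

Let a simplex $sf$ of $G(X\to Y)$ act by the isomorphism $f_*:\btc_*(X)\to\btc_*(Y)$ followed by multiplication by $s$. For $\gamma\in\Gamma(X)$ we have
\[
\gamma_*(s\otimes b)=\gamma s\gamma^{-1}\otimes\gamma b=\gamma s\otimes b.
\]
So the definition is unchanged if $f$ is replaced by another vertex of $G(X\to Y)$. These actions on $\btc_*$ are strictly associative and strictly compatible with gluing.

Since $\iota$ is injective, it has a homotopy inverse $\rho$ with $\rho\iota=1$. Put $e_{XY}(s\otimes b)=\rho(s\cdot\iota b)$. For a vertex $f$ this is $\rho\iota(fb)=fb$. The remaining claims follow from $\iota\rho\simeq1$.
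\end{proof}

\begin{remark}\label{rem:smooth}
Proposition \ref{prop:extend} applies to any complex with an action of $\Gamma$. So for any other topological version of the blob complex, existence of the action is equivalent to isotopy invariance of its homology, and uniqueness is automatic.

The proposition fails for diffeomorphisms. For $X=S^1$ and $\kk=\R$, the Godbillon--Vey class is nonzero in $H^2(G/\Gamma;\R)$ \cite{Th0}. Thus $\kk\to\Lambda\otimes_{\kk[\Gamma]}\kk$ is not a quasi-isomorphism.
\end{remark}

\section{Local-to-global formulas}\label{sec:descent}

\subsection{Descent}

The covers in the next theorem are of the kind introduced by Weiss \cite{We}. The second step of the proof is a standard induction, in the spirit of \cite{DI}.

\begin{thm}\label{thm:descent}
Let $i\mapsto V_i$ be an increasing family of open subsets of $X$, indexed by a poset $I$. For finite $\alpha\subset I$ let $V_\alpha=\bigcap_{i\in\alpha}V_i$, and let $I_\alpha$ be the set of lower bounds of $\alpha$. (So $V_\emptyset=X$ and $I_\emptyset=I$.) Suppose that, for every $\alpha$, each finite subset of $V_\alpha$ lies in $V_j$ for some $j\in I_\alpha$. Then
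\[
\hocolim_{i\in I}\bc_*(V_i)\longrightarrow\bc_*(X)
\]
is a quasi-isomorphism.
\end{thm}

\begin{proof}
\emph{Step 1.} We show that $N=\sum_{j\in I_\alpha}\bc_*(V_j)$ includes into $\bc_*(V_\alpha)$ by a quasi-isomorphism. Let $z\in\bc_k(V_\alpha)$ with $\bd z\in N$. The homotopies $h$ of Lemma \ref{lem:small} preserve $N$, so $z-\bd hz-h\bd z$ represents the same relative class as $z$. We may therefore assume that the blobs of $z$ lie in a compact set $Z\subset V_\alpha$.

The open sets $V_j^{\times k}$, $j\in I_\alpha$, cover $Z^{\times k}$. Hence there is $\delta>0$ such that any $k$ subsets of $Z$ of diameter less than $\delta$ lie in a single $V_j$. A second application of Lemma \ref{lem:small} makes the blobs this small and keeps them in $Z$. Then $z\in N$.

\emph{Step 2.} Use the standard model of the homotopy colimit, with a summand $\bc_*(V_{i_0})$ shifted by $p$ for each chain $i_0<\dots<i_p$. Let $E(\alpha)$ be the cone of
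\[
\hocolim_{j\in I_\alpha}\bc_*(V_j)\longrightarrow\bc_*(V_\alpha).
\]
It is non-negatively graded. It is acyclic if $\alpha$ has one element, since $I_\alpha$ then has a greatest element.

Form the \v Cech complex of the subcomplexes $E(\beta)\subset E(\alpha)$. Here $\beta$ runs over the nonempty finite subsets of $I_\alpha$, and $E(\beta)$ is shifted by $\#\beta-1$. A summand indexed by $i_0<\dots<i_p$ occurs tensored with the chains of the simplex on the nonempty set $\{j\in I_\alpha:j\ge i_p\}$. A summand $W_\sigma$ of $\bc_*(V_\alpha)$ occurs tensored with the chains of the simplex on $\{j\in I_\alpha:|\sigma|\subset V_j\}$, which is nonempty exactly when the summand belongs to $N$. By Step 1, the \v Cech complex is therefore quasi-isomorphic to $E(\alpha)$.

Suppose all $E(\beta)$ are acyclic in degrees less than $k$. The terms with $\#\beta=1$ are acyclic, and the others are shifted by at least one. So $E(\alpha)$ is acyclic in degrees at most $k$. By induction all $E(\alpha)$ are acyclic, including $E(\emptyset)$.
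\end{proof}

Step 2 uses only that the complex is a direct sum of subspaces labeled by supports, and that Step 1 holds. We will apply it to two other complexes below.

\subsection{Product and gluing formulas}

Every finite subset of an open set $O$ lies in a multiball contained in $O$. Theorem \ref{thm:descent} and Lemma \ref{lem:contract} therefore give the following.

\begin{cor}\label{cor:product}
For any continuous map $\pi:X\to Y$ of topological manifolds,
\[
\bc_*(X)\simeq\hocolim_D\bc_*(\pi^{-1}D),
\]
where $D$ runs over the multiballs of $Y$. In particular,
\begin{equation}\label{eq:hocolim}
\bc_*(X)\simeq\hocolim_{D\subset X}F/U_D .
\end{equation}
If the base has a PL structure, one may use only PL multiballs.
\end{cor}

For sheaves of fields, \eqref{eq:tensor} writes $\bc_*(\pi^{-1}D)$ as a sum of tensor products over the components of $D$. When $\pi$ is a projection, this is the product formula \cite[Theorem 7.1.1]{MW}, with multiballs in place of ball decompositions.

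Now let $Y\times(0,1)$ be an open subset of $X$ such that each $Y\times[s,t]$ is closed in $X$. Order the nonempty finite sets $T=\{t_1<\dots<t_p\}\subset(0,1)$ by reverse inclusion. Put $X_T=X\setminus(Y\times[t_1,t_p])$.

\begin{cor}[Gluing formula]\label{cor:gluing}
For a sheaf of fields,
\[
\bc_*(X;c)\simeq\hocolim_T\ \bigoplus_r\ \bc_*(X_T;r)\otimes\bigotimes_{l=1}^{p-1}\bc_*\bigl(Y\times(t_l,t_{l+1});r\bigr).
\]
\end{cor}

\begin{proof}
The sets $X\setminus(Y\times T)$ are closed under intersection, and every finite subset of $X$ misses some level $Y\times\{t\}$. Apply Theorem \ref{thm:descent} and \eqref{eq:tensor}.
\end{proof}

The right hand side is a homotopy colimit over subdivisions of an interval, which is how the $A_\infty$ tensor product is defined in \cite[\S7.2]{MW}.

\subsection{Comparison with the piecewise linear complex}

\begin{prop}\label{prop:compare}
Let $X$ be a closed PL manifold, and let $\bc_*^{MW}(X)$ be the complex of \cite{MW} for a PL system of fields $\cF$. Put $F=\cF(X)$, and let $U_D$ be the span of the local relations supported in $D$. Then $\bc_*^{MW}(X)$ is given by formula \eqref{eq:hocolim}, with $D$ running over PL multiballs. In particular it is homotopy equivalent to $\bc_*(X)$ for any topological system with the same $F$ and the same $U_D$ on PL multiballs, such as maps to a space.
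\end{prop}

\begin{proof}
The complex $\bc_*^{MW}(X)$ is a direct sum over configurations. Let $\bc_*^{MW}(V)$ be the subcomplex supported in $V$. On each finitely generated subcomplex, the proof of \cite[Lemma 5.1.1]{MW} constructs a homotopy which makes blobs small and does not enlarge supports. This is all that Step 1 above requires, so Theorem \ref{thm:descent} holds for $\bc_*^{MW}$.

Let $D$ be a PL multiball. By general position and the splitting axiom, finitely many diagrams in $\bc_*^{MW}(D)$ split along a disjoint union of closed PL balls in $D$ containing their blobs. The blob complex of such a union has homology only in degree zero \cite[Corollary 3.2.2]{MW}. Hence $\bc_*^{MW}(D)\to F/U_D$ is a quasi-isomorphism.
\end{proof}

\subsection{Mapping spaces}

Let $X$ be a closed topological $n$-manifold and $T$ any space. For open $V\subset X$, let $M_*(V)\subset C_*(\Maps(X\to T))$ be spanned by the simplices supported on a compact subset of $V$. For a multiball $D$, this is a sum over boundary conditions of chains on products of spaces of maps from balls to $T$.

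\begin{thm}\label{thm:maps}
We have $C_*(\Maps(X\to T))\simeq\hocolim_DM_*(D)$, where $D$ runs over the multiballs of $X$. If $\pi_i(T)=0$ for all $i>n$ and all base points, then for the system of maps to $T$,
\[
\btc_*(X)\simeq C_*(\Maps(X\to T))
\]
as dg modules over $C_*(\Homeo(X))$.
\end{thm}

\begin{proof}
Let $\{\rho_i\}_{i=1}^N$ be a partition of unity with small supports, and let $u_i$ be the self-maps of the simplex defined in the proof of Theorem \ref{thm:adapt}. As in \cite[Appendix B]{MW}, deform a simplex $s:\Delta^k\times X\to T$ through
\[
s_t(p,x)=s\Bigl((1-t)p+t\sum_i\rho_i(x)u_i(p),\;x\Bigr).
\]
This is compatible with faces and does not enlarge supports. On each cell of the subdivision defined there, $s_1$ is supported on at most $k$ of the supports of the $\rho_i$. So Step 1 of Theorem \ref{thm:descent} holds for $M_*$, and Step 2 gives the first claim.

The space of maps from a closed $n$-ball to $T$ with fixed boundary values is empty or equivalent to $\Omega^nT$. Under the hypothesis on $T$ its components are weakly contractible. Thus $M_*(D)$ has homology $F/U_D$, concentrated in degree zero. Comparing with \eqref{eq:hocolim} gives a $\Gamma$-equivariant zigzag of quasi-isomorphisms between $\bc_*(X)$ and $C_*(\Maps(X\to T))$. Theorem \ref{thm:action}(2) now identifies the two actions.
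\end{proof}

\appendix

\section{Carriers and small balls}\label{app:carriers}

The first lemma is the method of acyclic models in the form we use it.

\begin{lem}\label{lem:carrier}
Let $C=\bigoplus_\sigma C_\sigma$ be a complex, where $\sigma$ runs over a family of finite sets closed under taking subsets. Assume that $C_\sigma$ has degree $\#\sigma$ and that $\bd C_\sigma\subset\bigoplus_{\sigma'\subset\sigma}C_{\sigma'}$. Let $\varphi:C\to C'$ be a chain map. Let $K(\sigma)\subset C'$ be subcomplexes, increasing with $\sigma$, such that
\[
\varphi(C_\sigma)\subset K(\sigma),\qquad\varphi(C_\emptyset)\subset\bd K(\emptyset),\qquad H_i(K(\sigma))=0\ \text{ for }1\le i\le k.
\]
Then in degrees at most $k$ there is a map $h$ with $h(C_\sigma)\subset K(\sigma)$ and $\bd h+h\bd=\varphi$. The case $k=\infty$ is allowed.
\end{lem}

\begin{proof}
Induct on the degree. For $b$ in a basis of $C_\sigma$, the element $\varphi(b)-h(\bd b)$ is a cycle of $K(\sigma)$, and it bounds there by hypothesis. Let $h(b)$ be a chain bounding it.
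\end{proof}

\begin{lem}\label{lem:balls}
Let $Z\subset X$ be compact, $\cU$ an open cover of $X$, and $m\ge1$. There is $\delta>0$ with the following property. Let $(S_i)$ be a finite family of nonempty subsets of $Z$ of diameter less than $\delta$. Then one can assign to each set $J$ of at most $m$ indices a multiball $D(J)$, increasing with $J$, such that:
\begin{itemize}
\item each component of $D(J)$ lies in a member of $\cU$;
\item for $i\in J$, the closure of $S_i$ lies in one component of $D(J)$.
\end{itemize}
\end{lem}

\begin{proof}
By the Lebesgue number lemma, for each $t>0$ there is $\lambda(t)\in(0,t)$ such that a set of diameter less than $\lambda(t)$ which meets $Z$ has closure inside a ball of diameter less than $t$. Let $L=m\cdot m!$. Choose $\epsilon_L$ so that every set of diameter less than $\epsilon_L$ meeting $Z$ lies in a member of $\cU$. Put $\epsilon_{l-1}=\lambda(\epsilon_l)/2$ and $\delta=\epsilon_0$.

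Let $D(\emptyset)=\emptyset$, and let $D(\{i\})$ be a ball of diameter less than $\epsilon_1$ containing $\overline{S_i}$. For larger $J$, start with all components of the $D(J\setminus\{i\})$, $i\in J$. By induction there are at most $(\#J)!$ of them. While two of the balls meet, replace them by one ball containing both. If all diameters were less than $\epsilon_{l-1}$ before a replacement, we can keep them less than $\epsilon_l$ after it. There are fewer than $m!$ replacements for each $J$, so the index $l$ never exceeds $L$.
\end{proof}

\section{Adapting families of homeomorphisms to open covers}\label{app:adapt}

In this appendix $X$ is a topological $n$-manifold, possibly with compact boundary.

\begin{thm}\label{thm:adapt}
Let $P$ be a finite simplicial complex, let $f:P\to\Homeo(X)$ be continuous and supported on a compact set $A$, and let $\delta>0$. There are sets $S_1,\dots,S_N\subset A^\delta$ of diameter less than $\delta$, a subdivision of $P$ into convex cells, and a homotopy $f_t:P\to\Homeo(X)$ with $f_0=f$, such that:
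\begin{enumerate}
\item Each cell $\tau$ has a set $J(\tau)$ of at most $\dim\tau$ indices, increasing with $\tau$, such that $f_1|_\tau$ is supported on $\bigcup_{i\in J(\tau)}S_i$.
\item If the restriction of $f$ to a subcomplex $P'$ is supported on $S$, then the restriction of the homotopy to $[0,1]\times P'$ is supported on $S^\delta$.
\item If $f(p)|_{\bd X}$ is independent of $p$, then so is $f_t(p)|_{\bd X}$, for all $t$ simultaneously.
\end{enumerate}
There is also an equivariant version. Suppose $f$ is defined on a principal $\Gamma(X)$-covering of $P$, is equivariant for left composition, and is supported on $A$ on each simplex. Then $f_t$ can be chosen equivariant, with (1)--(3) holding on each simplex.
\end{thm}

For compact $X$, take $\delta$ less than a Lebesgue number of $\cU$ to get the statement in the introduction. The one difference from the lemma in \cite[Appendix B]{MW} is that supports may grow by $\delta$ in (2). This does not affect statements of the form ``supported on a compact subset of the open set $V$'', since $\delta$ is arbitrary.

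We use the following theorem. An embedding $e:O\to X$ of an open set is \emph{proper} if $e^{-1}(\bd X)=O\cap\bd X$. Spaces of embeddings have the compact-open topology.

\begin{thm}[Edwards--Kirby {\cite[Theorem 5.1 and \S7]{EK}}; see also {\cite[Theorem 2.2]{KR}}]\label{thm:EK}
Let $L$ be a compact subset of an open set $O\subset X$. There are a compact set $K$ with $L\subset K\subset O$, and a continuous map $e\mapsto\hat e$ from a neighborhood of the inclusion in the space of proper embeddings $O\to X$ to that space, with the following properties. The embedding $\hat e$ is the identity on $L$ and agrees with $e$ outside $K$. If $e$ is the inclusion, so is $\hat e$. If $e$ is the identity on $O\cap\bd X$, so is $\hat e$.
\end{thm}

The next lemma provides the substitute for a partition of unity.

\begin{lem}\label{lem:average}
Let $A\subset X$ be compact and $\delta>0$. There are open sets $N_1,\dots,N_q$ of diameter less than $\delta$, and $\epsilon>0$, with the following property. Call a tuple $h=(h_1,\dots,h_q)$ of homeomorphisms \emph{admissible} if the $h_i$ agree outside $A$ and each $h_i^{-1}h_j$ moves points less than $\epsilon$. There is a continuous map $\Phi$ from admissible tuples to $\Homeo(X)$ such that:
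\begin{enumerate}
\item[(a)] $\Phi(a,\dots,a)=a$ and $\Phi(ah_1,\dots,ah_q)=a\Phi(h)$ for all $a\in\Homeo(X)$.
\item[(b)] Let $h$ and $h'$ agree outside $A$, and let $x\in X$. If $h_i=h_i'$ on $N_i$ for every $i$ with $x\in N_i$, then $\Phi(h)(x)=\Phi(h')(x)$.
\item[(c)] If the $h_i$ agree on $\bd X$, then $\Phi(h)$ agrees with them there.
\end{enumerate}
\end{lem}

\begin{proof}
Put $A'=\overline{A^\delta}$ and $\eta=\delta/(6n+5)$. The compact set $A'$ has covering dimension at most $n$. So it is a union of nonempty compact sets $C_1,\dots,C_q$ of diameter less than $\eta$, colored by $0,\dots,n$, such that sets of the same color are disjoint. (Map $A'$ to the nerve of a fine cover of order $n+1$, and pull back the stars of the barycenters in the second barycentric subdivision.) The bound on the number of colors is what will keep the construction local.

Choose $r<\eta$ so that the $C_i^r$ of each color are still disjoint, and put $r_j=r/3^{j+1}$. Let $E_j$ be the union of the $C_i$ of color at most $j$, with $E_{-1}=\emptyset$. Put $N_i=C_i^{(3n+2)\eta}$.

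We construct proper embeddings $\psi_j:E_j^{r_j}\to X$ by induction on $j$, decreasing $\epsilon$ finitely many times along the way. The map $h_1^{-1}\psi_j$ will depend only on the $h_1^{-1}h_i$. It will do so continuously for the uniform topology, and it will be the inclusion when all $h_i$ are equal.

\emph{The inductive step.} For $i$ of color $j$, put
\[
O_i=E_{j-1}^{r_{j-1}}\cap C_i^{r_{j-1}},\qquad L_i=\overline{E_{j-1}^{2r_j}\cap C_i^{2r_j}}\subset O_i .
\]
The $O_i$ are disjoint. For small $\epsilon$, Theorem \ref{thm:EK} applies to $e_i=h_i^{-1}\psi_{j-1}|_{O_i}$ and $L_i$. It gives an embedding $\hat e_i$, and a compact set $K_i$ independent of $h$. We may assume that $e_i$ and $\hat e_i$ move points less than $\eta$. Define $\psi_j$ on $E_j^{2r_j}$ by
\[
\psi_j=
\begin{cases}
h_i&\text{on }C_i^{2r_j},\\
h_i\hat e_i&\text{on }O_i\cap E_{j-1}^{2r_j},\\
\psi_{j-1}&\text{on }E_{j-1}^{2r_j}\setminus\bigcup_iK_i .
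\end{cases}
\]
The first two formulas agree on their overlap, because it lies in $L_i$. The last two agree because $\hat e_i=e_i$ outside $K_i$. The first and last domains are disjoint because $L_i\subset K_i$.

These open domains cover $E_j^{2r_j}$ and do not depend on $h$, and $\psi_j$ is a proper embedding on each. Let $\lambda$ be a Lebesgue number for this cover of the compact set $\overline{E_j^{r_j}}$. For small $\epsilon$, the map $h_1^{-1}\psi_j$ moves points less than $\lambda/2$. It is then injective on that compact set, so $\psi_j$ restricts to a proper embedding of $E_j^{r_j}$. Properties (a) and (c) for $\psi_j$ follow from the formulas and Theorem \ref{thm:EK}.

\emph{Locality.} We claim that $\psi_j(x)$ is determined by the restrictions $h_i|_{C_i^{2\eta}}$ for those $i$ with $d(x,C_i)<(3j+1)\eta$. This is clear for the first formula, and it holds for the third by induction.

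For the second formula, both $e_i$ and $\hat e_i$ take values in $C_i^{2\eta}$. The equation $h_ie_i=\psi_{j-1}$ shows that $e_i$ is determined by $h_i|_{C_i^{2\eta}}$ and $\psi_{j-1}|_{O_i}$. Hence so is $h_i\hat e_i$. Since $O_i$ has diameter less than $3\eta$, the claim follows by induction. In particular, $\psi_n$ has property (b).

\emph{Extension.} If $x\notin A^\delta$, every $N_i$ containing $x$ misses $A$. Comparing $h$ with $(h_1,\dots,h_1)$ shows that $\psi_n(x)=h_1(x)$ wherever this is defined. So $\psi_n$ extends by $h_1$ to a map $\Phi(h):X\to X$, which satisfies (a)--(c).

The map $h_1^{-1}\Phi(h)$ is a local homeomorphism which is the identity outside $A'$. For small $\epsilon$ it is injective, by the Lebesgue number argument above, and it preserves each of the finitely many components of $X$ meeting $A'$. Its image is open and closed, so it is a homeomorphism.
\end{proof}

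\begin{proof}[Proof of Theorem \ref{thm:adapt}]
Take $N_1,\dots,N_q$ and $\Phi$ from Lemma \ref{lem:average}. Put $N=q$ and $S_i=N_i\cap A^\delta$. Subdivide $P$ so that $(f(p_1),\dots,f(p_N))$ is admissible whenever the $p_i$ lie in one simplex, and order the vertices.

Write the points of a $k$-simplex as $p=(0\le s_1\le\dots\le s_k\le1)$. Following Thurston (see \cite[\S2.1]{N2}), define self-maps $u_1,\dots,u_N$ of the simplex by
\[
u_i(p)_l=\min\{1,\max\{0,\,Ns_l-i+1\}\}.
\]
They preserve faces and are compatible with restriction to faces, so they are defined on all of $P$.

Cut each simplex along the hyperplanes on which some $Ns_l$ is an integer. For a cell $\tau$, let $J(\tau)$ be the set of $i$ for which $u_i$ is not constant on $\tau$. This set increases with $\tau$. An index $i$ belongs to it exactly when some coordinate lies in $(\frac{i-1}N,\frac iN)$ on the interior of $\tau$. Coordinates in different intervals vary independently, so $\#J(\tau)\le\dim\tau$.

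Define
\[
f_t(p)=\Phi\Bigl(f\bigl((1-t)p+tu_1(p)\bigr),\dots,f\bigl((1-t)p+tu_N(p)\bigr)\Bigr).
\]
By (a), $f_0=f$. Property (3) follows from (c).

For (2), fix $p_0\in P'$ and $x\notin S^\delta$. Every $N_i$ containing $x$ misses $S$. So for $p\in P'$ the $i$-th entry of the tuple agrees with $f(p_0)$ on each such $N_i$. By (a) and (b), $f_t(p)(x)=f(p_0)(x)$.

For (1), take $t=1$. On $\tau$ only the entries indexed by $J(\tau)$ vary. By (b), $f_1|_\tau$ is supported on $\bigcup_{i\in J(\tau)}N_i$, and by (2) it is also supported on $A^\delta$.

Finally, $f_t$ is defined one simplex at a time, and by (a) the formula commutes with left composition. This gives the equivariant version.
\end{proof}

\end{document}
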